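# The q-Brauer algebra beyond the semisimple case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wenzl proved that his q-Brauer algebra has the same structure as the Brauer algebra for generic parameters, where both are semisimple. We remove the semisimplicity assumption. Outside one family of parameters at even roots of unity, the q-Brauer algebra is isomorphic to a Birman–Murakami–Wenzl algebra, in every characteristic other than 2. Over ℂ, with q not a root of unity, Wenzl's algebra $Br_n(N)$ is isomorphic to the classical Brauer algebra $D_n(N)$ for all integers $N$. At complex roots of unity, including the exceptional family, we express the decomposition numbers for integral parameters as multiplicities in tilting modules of type B.

## 1. Introduction

Let $\mathbb F$ be an algebraically closed field of characteristic $\ne2$. Let $q,z\in\mathbb F^\times$ with $q^2\ne1$, and let $\ell\le\infty$ be the order of $q^2$. Put
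$$\epsilon=q-q^{-1},\qquad \delta=(z-z^{-1})/\epsilon .$$
The Hecke algebra $H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=\epsilon T_i+1$. For $n\ge2$, the **q-Brauer algebra** $B_n(q,z)$ is generated by $H_n$ and $e$, with relations
$$e^2=\delta e,\quad T_1e=eT_1=qe,\quad eT_2^{\pm1}e=z^{\pm1}e,\quad T_ie=eT_i\ \ (i>2),$$
$$\mathsf w\,(e\mathsf we)=e\mathsf we=(e\mathsf we)\,\mathsf w,\qquad\text{where }\mathsf w=T_2T_3T_1^{-1}T_2^{-1}.$$
This is the algebra $Br_n(z^2,q^2)$ of [W], whose generators are $qT_i$ and $zq^{-1}e$. The case $z=q^N$ is his $Br_n(N)$. Changing the signs of the generators shows that it depends only on $q^2$ and $z^2$.

The algebra $\mathrm{BMW}_n(q,\varrho)$ has generators $G_i^{\pm1},E_i$. The $G_i$ satisfy the braid relations, and
$$G_i-G_i^{-1}=\epsilon(1-E_i),\quad G_iE_i=E_iG_i=\varrho^{-1}E_i,\quad E_iG_j^{\pm1}E_i=\varrho^{\pm1}E_i\ \ (|i-j|=1).$$
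We write $D_n(N)$ for the classical Brauer algebra with loop value $N$.

### Previous results

Wenzl's main theorem [W, Theorem 3.8] says that $B_n$ is free of rank $(2n-1)!!$, and that generically it has the same matrix decomposition and branching rule as the Brauer algebra. His Theorem 5.3 extends this to an explicit set of parameters for which $B_n$ is semisimple.

Nguyen [Ng1, Ng2] proved cellularity and classified the simple modules when $\delta\ne0$. Rui, Si and Song [RSS] found the exact semisimplicity criterion for $\delta\neq0$, and Goodman and Wenzl [GW] recently gave a new proof. A categorical framework is developed in [SSS].

Finding the blocks and decomposition matrices is stated as a goal in [RSS], for $q$ not a root of unity. I know of no solution in the literature, and of no general isomorphism theorem in the non-semisimple case.

The generic simple modules are labelled by the partitions $\lambda$ of $n,n-2,\dots$. Their specializations are the cell modules $C(\lambda)$. Only the composition factors of $C(\lambda)$ matter below. By Brauer–Nesbitt, these can be computed from any lattice in a semisimple deformation.

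### New results

**Theorem A.** Suppose $z\ne-q^{2j}$ for all integers $|j|\le n$. Then
$$B_n(q,z)\cong \mathrm{BMW}_n(q,z/q).$$

Since the sign of $z$ can be changed, this applies for every $n$ unless $\ell$ is even and $z\in q^{2\mathbb Z}$.

**Theorem B.** Let $\mathbb F=\mathbb C$, and suppose $q$ is not a root of unity. Then for every $n$ and every $N\in\mathbb Z$,
$$B_n(q,\pm q^N)\cong D_n(N).$$

In both theorems the isomorphism restricts to the subalgebras on $j\le n$ strands. It identifies the decomposition matrices, preserving the row labels $\lambda$.

Some exception in Theorem A is necessary. The algebra $B_2(\sqrt{-1},1)$ is $\mathbb F[x,y]/(x,y)^2$, whereas every $\mathrm{BMW}_2$ is generated by one element. Nguyen [Ng2] also observed that the q-Brauer and BMW algebras need not be isomorphic. Theorem A prescribes which BMW parameter to take.

The next theorem includes the exceptional parameters. Let $\mathbb F=\mathbb C$, $\ell<\infty$ and $z^2\in q^{2\mathbb Z}$. Replacing $q$ by $-q$ if necessary, assume that $-1$ is not an odd power of $q$. Since $q^{2\ell}=1$, there is an $m>4n$ for which one of the following holds.

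* **(O)** $z=\pm q^{2m+1}$. Put $p=q$, $\varpi=0$ and $\hat\lambda=\lambda$.
* **(S)** $z=\pm q^{-2m}$. Put $p=-q^{-1}$, $\varpi=(\frac12,\dots,\frac12)$ and $\hat\lambda=\lambda'+\varpi$, where $\lambda'$ is the transpose.

Let $\mathbf U$ be Lusztig's quantum group of $\mathfrak{so}_{2m+1}$, with parameter $p$ on the long roots and $p^{1/2}$ on the short roots. Write $V$ for its vector representation, $\Delta(\nu)$ for its Weyl modules, and $\mathsf T(\nu)$ for its indecomposable tilting modules.

**Theorem C.** There is an explicit direct summand $\overline M_n$ of $\Delta(\varpi)\otimes V^{\otimes n}$ with $B_n(q,z)\cong\operatorname{End}_{\mathbf U}(\overline M_n)$. The simple modules $L_\mu$ can be indexed by the $\ell$-regular partitions $\mu$ of $n,n-2,\dots$, with $\emptyset$ omitted if $\delta=0$, in such a way that
$$[C(\lambda):L_\mu]=\big(\mathsf T(\mu+\varpi):\Delta(\hat\lambda)\big).$$

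Together these results cover all complex parameters with $q^2\neq1$.

1. Suppose $z^2\notin q^{2\mathbb Z}$. Rui and Si [RS2] proved that $\mathrm{BMW}_n(q,\varrho)$ is Morita equivalent to $\bigoplus_fH_{n-2f}$ when $\varrho\notin\pm q^{\mathbb Z}$. By Theorem A, so is $B_n(q,z)$, over any $\mathbb F$.
2. Suppose $z=\pm q^N$ and $\ell=\infty$. By Theorem B, the blocks and decomposition numbers are those of $D_n(N)$, computed in [CDM, Ma]. In particular, the decomposition numbers are 0 or 1. For $N\ne0$, the algebra is Morita equivalent to a Koszul algebra, by [ES].
3. The remaining parameters are covered by Theorem C.

Soergel's formula [So] expresses the multiplicities in Theorem C through affine Kazhdan–Lusztig polynomials whenever the Kazhdan–Lusztig equivalence is available. That further step carries restrictions on $\ell$ (see the introduction of [RSo]), which I do not remove. Theorem C itself has no such restriction.

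### Method

We deform to a semisimple algebra, rescale its seminormal form, and show that the rescaling does not change the integral form. The seminormal forms and residue calculations follow [Na, LR, AMR]. Rescaling intertwiners by locally defined functions is familiar from [BK]. For Brauer-type algebras it appears in the comparisons with graded algebras and 2-categories in [ES, GRS, BSW].

For BMW algebras, the link with tilting modules is due to Rui and Song [RSo], building on work of Hu. Case (O) of Theorem C could also be deduced from their work and Theorem A. Case (S) needs a separate argument.

## 2. Seminormal systems

From now on $R=\mathbb F[[\hbar]]$ and $K=\mathbb F((\hbar))$. The parameters $q$, $r$ and $z=qr$ are units of $R$, and so is $\epsilon$. We assume that
$$q\text{ is not a root of unity},\qquad r^2\ne q^{2j}\quad(|j|\le2n).\tag{1}$$
The theorems will follow by reduction modulo $\hbar$.

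### Paths

A *path* is a sequence of partitions $\mathbf t=(\emptyset=\lambda^0,\lambda^1,\dots,\lambda^n)$ in which each step adds or removes one box. Adding a box of content $j$ has *label* $rq^{2j}$, and removing it has the inverse label. Write $\mathbf t_i$ for the label of step $i$.

Let $W_\lambda$ be the $K$-space with basis the paths ending at $\lambda$, and let $W=\bigoplus W_\lambda$. Define $X_i\mathbf t=\mathbf t_i\,\mathbf t$. Recall that $\sum_\lambda(\dim W_\lambda)^2=(2n-1)!!$.

Let $I(\lambda)$ be the set of labels of steps leaving $\lambda$. It has odd size. By (1), these labels are distinct, and $ab\ne1$ for all $a,b\in I(\lambda)$. In particular, consecutive labels of a path are different.

If $f$ is a nonvanishing function with $f(x^{-1})=f(x)^{-1}$, then adding one box at a time gives
$$\prod_{b\in I(\lambda)}f(b)=f(r)\prod_x\frac{f(q^2x)f(q^{-2}x)}{f(x)^2}.\tag{2}$$
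Here $x=rq^{2j}$, and $j$ runs over the contents of the boxes of $\lambda$. In particular $\prod_{b\in I(\lambda)}b=r$.

An operator is *$i$-local* if it changes only $\lambda^i$, and its matrix entries depend only on positions $i-1,i,i+1$ of the two paths. An $i$-local and a $j$-local operator commute if $|i-j|>1$.

Fixing all partitions except $\lambda^i$ gives a *two-step block* of paths. There are two kinds.

* A *returning* block has $\lambda^{i-1}=\lambda^{i+1}=\lambda$. Its paths have labels $(a,a^{-1})$, and we index them by $a\in I(\lambda)$.
* A *non-returning* block has either one path, or two paths with labels $(x,y)$ and $(y,x)$.

Fixing all partitions except $\lambda^i,\lambda^{i+1}$ gives a *three-step block*, from $\lambda=\lambda^{i-1}$ to $\nu=\lambda^{i+2}$. Again there are two kinds.

* In a *distant* block, $\lambda$ and $\nu$ differ in three boxes. The label triples are permutations of one triple. Its entries are distinct, because a skew shape with two boxes on one diagonal has at least four boxes.
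* In an *adjacent* block, $\lambda\to\nu$ is a single step, with label $c$ say. The paths have three types:
$$\mathrm{I}:(a,a^{-1},c),\qquad \mathrm{II}:(c,a,a^{-1}),\qquad \mathrm{III}:(a,c,a^{-1}).$$
The only overlap is the path $o=(c,c^{-1},c)$, which has types I and II.

When working in a block, we write $1,2,3$ for the indices $i,i+1,i+2$.

### Systems

Let $\beta(x,y)$ be a function defined on pairs of distinct labels, and put $\pi_\beta(x,y)=1+\beta(x,y)\beta(y,x)$. Let $g_\lambda(a)\in K^\times$ be given for $a\in I(\lambda)$.

**Definition.** A *system of type $(\beta,g)$* consists of $i$-local operators $P_i,E_i$, for $1\le i<n$, with the following properties.

* **(S1)** On a non-returning block, $E_i=0$, the diagonal of $P_i$ is zero, and $P_i^2=\pi_\beta(X_i,X_{i+1})$.
* **(S2)** On a returning block at $\lambda$, $P_i=0$, and $E_i$ has rank one with diagonal entries $g_\lambda(a)$.
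* **(S3)** For $|i-j|=1$,
$$E_iE_jE_i=E_i,\qquad P_jE_i=P_iE_jE_i,\qquad E_iP_j=E_iE_jP_i.$$
* **(S4)** On distant blocks, $P_iP_{i+1}P_i=P_{i+1}P_iP_{i+1}$.

The *crossings* of the system are the $i$-local operators $G_i$ given by
$$(G_i-P_i)_{\mathbf{st}}=\beta(\mathbf s_i,\mathbf t_{i+1})\,(1-E_i)_{\mathbf{st}}.\tag{3}$$
The right side is read as $0$ when its second factor is $0$. Otherwise $\mathbf s_i\ne\mathbf t_{i+1}$, so it is defined.

The *order* of the system is the $R$-algebra generated by all $X_i^{\pm1},G_i,E_i$.

We say that a system has *Hecke type* if its type is $(\alpha,\gamma)$, where
$$\alpha(x,y)=\frac{\epsilon y}{y-x},\qquad \gamma_\lambda(a)=\frac{qa^2-q^{-1}}{\epsilon}\prod_{b\in I(\lambda)\setminus\{a\}}\frac{ab-1}{a-b}.$$
Note that $\alpha(x,y)+\alpha(y,x)=\epsilon$, and that $\alpha(a,b^{-1})=\epsilon/(1-ab)$ is symmetric in $a,b$.

**Lemma 1.** Put $h_0(x)=x(qx+1)/(x+q)$. For $a\in I(\lambda)$, with sums over $b\in I(\lambda)$,
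$$\sum_b\frac{\gamma_\lambda(b)}b=\delta,\qquad \sum_b\frac{\gamma_\lambda(b)}{ab-1}=\frac z{\epsilon a}+\frac1{a^2-1},\tag{4}$$
$$\sum_b\frac{\gamma_\lambda(b)/h_0(b)}{ab-1}=\frac1{\epsilon r}+\frac1{a^2-1},\tag{5}$$
$$\frac1{a-1}+\sum_b\frac{-\gamma_\lambda(b)/b}{ab-1}=-\frac1{\epsilon z}+\frac1{a^2-1}.\tag{6}$$

*Proof.* Consider the rational function
$$\omega(u)=\frac{qu^2-q^{-1}}{\epsilon(u^2-1)}\prod_{b\in I(\lambda)}\frac{ub-1}{u-b}.$$
It has residue $\gamma_\lambda(b)$ at $b$ and residue $-\frac12$ at each of $\pm1$. It vanishes at $a^{-1}$. Also $\omega(0)=z^{-1}/\epsilon$ and $\omega(\infty)=z/\epsilon$. The residue theorem for $\omega/u$ and $\omega/(au-1)$ gives (4).

We have $h_0(\pm1)=1$. The function $\omega/h_0$ vanishes at infinity, and its only new pole is at $0$, with residue $1/(\epsilon r)$. The residue theorem for $\omega/(h_0\cdot(au-1))$ gives (5).

Finally, (6) follows from (4) and $\frac1{b(ab-1)}=\frac a{ab-1}-\frac1b$. ∎

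## 3. Systems of Hecke type

**Proposition 2.** Let $(P_i,U_i)$ be a system of Hecke type, with crossings $T_i$ and order $A$. Then the $T_i$ and $e=r^{-1}U_1$ satisfy the relations of $B_n(q,z)$, and they generate $A$ over $R$. Moreover, for $|i-j|=1$,
$$T_iT_j^{-1}U_i=U_jU_i,\qquad U_iT_j^{-1}T_i=U_iU_j.\tag{7}$$

*Proof.* Put $S_i=T_i-\epsilon$.

**Step 1: the quadratic relation.** On a non-returning block, $T_1=P_1+\alpha(X_1,X_2)$, and $P_1$ interchanges $X_1$ and $X_2$. So (S1) gives $T_1^2=\epsilon T_1+1$.

On a returning block, drop the index 1. We have $T_{ab}=\epsilon(U-1)_{ab}/(ab-1)$. Since $U$ has rank one, $U_{ab}U_{bc}=\gamma_\lambda(b)U_{ac}$. Together with (4), this gives
$$XTX=S+\epsilon U,\quad TU=zX^{-1}U,\quad UT=zUX^{-1},\quad UX^{-1}U=\delta U.\tag{8}$$
Hence $X(TS)$ and $(ST)X$ both equal $XTXTX-\epsilon zU$. Thus $ST=TS$ commutes with $X$, and so is diagonal. Also
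$$STU=z(XT-\epsilon UX^{-1})U=z(z-\epsilon\delta)U=U.$$
Every row of $U$ is nonzero, so $ST=1$.

We have shown that $S_i=T_i^{-1}$. Put $\tilde S_i=S_i+\epsilon U_i$. On both kinds of block, (3) gives
$$T_iX_i=X_{i+1}\tilde S_i,\qquad T_iX_{i+1}^{-1}=X_i^{-1}\tilde S_i.\tag{9}$$

**Step 2: proof of (7).** On distant blocks both sides vanish. On an adjacent block, let $v$ span the image of $U_1$, and put $w=U_2v$. By (S3), $w$ spans the image of $U_2$, $U_1w=v$, and $P_2v=P_1w$.

Since $X_3v=cv$ and $X_1w=cw$, formula (3) and the symmetry of $\alpha(a,b^{-1})$ give
$$T_2v=P_2v+\alpha(X_2,c)(v-w),\qquad T_1w=P_1w+\alpha(c,X_2)(w-v).$$
These expressions make sense because $v-w$ is supported on types I and II, where $X_2\ne c$. Subtracting gives $T_2v-T_1w=\epsilon(v-w)$, that is,
$$S_2v=S_1w.\tag{10}$$
This is the first identity in (7), for both orders of $i,j$. The second follows by transposing all matrices, which preserves the axioms and (3).

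**Step 3: the braid relation.** Let $\Gamma=T_1T_2T_1-T_2T_1T_2$. By (9),
$$\Gamma X_1=X_3\,(T_1\tilde S_2\tilde S_1-\tilde S_2\tilde S_1T_2).$$
By (7), $U_2\tilde S_1=U_2U_1T_2$ and $\tilde S_2U_1=T_1U_2U_1$. Therefore
$$T_1\tilde S_2\tilde S_1=T_1S_2S_1+\epsilon U_2U_1+\epsilon T_1U_2U_1T_2,$$
$$\tilde S_2\tilde S_1T_2=S_2S_1T_2+\epsilon U_2U_1+\epsilon T_1U_2U_1T_2.$$
The quadratic relation gives $T_1S_2S_1-S_2S_1T_2=\Gamma$. So $\Gamma X_1=X_3\Gamma$. The same calculation with the second identity in (9) gives $\Gamma X_3=X_1\Gamma$.

The product of the three labels is constant on a block. Hence $\Gamma$ sends each path to a multiple of the path with the reversed label triple, and to zero if there is no such path.

On a distant block, this coefficient equals the corresponding coefficient of $P_1P_2P_1-P_2P_1P_2$, because reversing three distinct labels takes three transpositions. It vanishes by (S4).

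On an adjacent block, $\Gamma$ kills the paths of type III, because $a$ and $a^{-1}$ cannot both lie in $I(\lambda)$. Let $y$ be the vector in (10). By (8) and (9),
$$T_2T_1T_2y=T_2T_1v=zT_2X_2v=zX_3(y+\epsilon w),$$
$$T_1T_2T_1y=T_1T_2w=zX_3T_1w=zX_3(y+\epsilon w).$$
So $\Gamma y=0$. The quadratic relation gives $T_1\Gamma T_2=T_2\Gamma T_1=-\Gamma$. Hence $\Gamma$ also kills $v=T_2y$ and $w=T_1y$.

The kernel of $\Gamma$ is stable under $X_1$ and $X_3$. Every type I path occurs in $v$, and $X_1$ separates these paths. Every type II path occurs in $w$, and $X_3$ separates those. So $\Gamma=0$. The relations $T_iT_j=T_jT_i$ for $|i-j|>1$ follow from locality.

**Step 4: the relations involving $e$.** Indices now have their literal meaning, so $X_1=r$. By (8), $e^2=\delta e$ and $T_1e=eT_1=qe$. By locality, $e$ commutes with $T_i$ for $i>2$. By (7),
$$U_1S_2U_1=U_1S_1U_2U_1=q^{-1}U_1.$$
Thus $eS_2e=z^{-1}e$, and $eT_2e=(z^{-1}+\epsilon\delta)e=ze$.

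Next,
$$\mathsf w-\mathsf w^{-1}=\epsilon T_2(T_1-T_3)S_2=\epsilon(S_1T_2T_1-S_3T_2T_3).$$
The relations just proved therefore give $e\mathsf we=e\mathsf w^{-1}e$. By (7), $\mathsf w^{-1}U_1=T_2S_3T_1S_2U_1=U_3U_2U_1$. Hence $e\mathsf we=r^{-2}Z$, where $Z=U_1U_3$.

By (7) again, $T_1S_2Z=U_2Z=T_3S_2Z$, which gives $\mathsf wZ=Z$. Similarly $ZS_2T_1=ZS_2T_3$. On the paths where $Z$ is supported we have $X_3=r$, so (8) gives $ZT_3=qZ=ZT_1$. It follows that $ZT_2T_1=ZT_2T_3$, and so $Z\mathsf w=Z$.

**Step 5: generation.** Equations (7)–(9) give
$$U_{i+1}=T_iS_{i+1}U_iS_{i+1}T_i,\qquad X_{i+1}=T_i(X_i-\epsilon z^{-1}U_i)T_i .$$
Finally, $X_i^{-1}\in R[X_i]$, because the labels are units. ∎

**Corollary 3.** Suppose in addition that, for each $j\le n$, the order on paths of length $j$ is free of rank $(2j-1)!!$. Then that order is isomorphic to $B_j(q,z)$ over $R$. Moreover, $W_\lambda$ is the simple module over $K$ with Wenzl's label $\lambda$.

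*Proof.* By [W, Theorem 3.8], $B_j(q,z)$ is spanned by $(2j-1)!!$ elements. So the surjection of Proposition 2 is bijective. By dimension, the $W_\lambda$ are the simple modules over $K$, and they branch according to the graph of paths.

Wenzl's labelling has the same branching rule. The two labellings agree for $j=2$, since $T_1$ acts on $W_{(2)}$ by $\alpha(r,rq^2)=q$, and $e\ne0$ only on $W_\emptyset$. For $j\ge3$, a vertex at level $j$ is determined by its neighbours at level $j-1$. ∎

## 4. Rescaling

Let $\Sigma\subset\mathbb F^\times$ be the finite set of reductions of the elements $(rq^{2j})^{\pm1}$, $|j|<n$. A *regular function* of $d$ variables is an element of
$$\mathcal O_d=\prod_{\sigma\in\Sigma^d}R[[x_1-\sigma_1,\dots,x_d-\sigma_d]].$$
It can be evaluated at tuples of labels. The substitutions $x_i\mapsto x_i^{-1}$ act on $\mathcal O_d$. A regular function that vanishes under the substitution $y=x$ is divisible by $y-x$.

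**Lemma 4.**

(a) Let $A$ be an $R$-algebra of operators on $W$ containing the $X_i$. If $Z\in A$ and $f\in\mathcal O_{2n}$, then $A$ contains the operator $f\star Z$ with entries $f(\mathbf s_1,\dots,\mathbf s_n,\mathbf t_1,\dots,\mathbf t_n)Z_{\mathbf{st}}$.

(b) Let $h,\psi\in\mathcal O_1^\times$ satisfy $\psi(x)=\psi(x^{-1})$ and $h(x)h(x^{-1})=\psi(x)^2$. Suppose $h(\sigma)=\psi(\sigma)$ for $\sigma\in\Sigma\cap\{\pm1\}$. Then there is $k\in\mathcal O_1^\times$ with $k^2=h$ and $k(x)k(x^{-1})=\psi(x)$.

*Proof.* (a) This is clear when $f$ is a polynomial. In general, only the values of $f$ at finitely many points matter. By the Chinese remainder theorem, polynomials approximate these values modulo every power of $\hbar$. The value vectors of polynomials form a submodule of a finite free $R$-module, and such a submodule is closed. So some polynomial has exactly the same values as $f$.

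(b) Units have square roots, because $\mathbb F$ is algebraically closed of characteristic $\ne2$. For a pair $\sigma\ne\sigma^{-1}$, choose a root $k$ of $h$ at $\sigma$, and define $k$ at $\sigma^{-1}$ by the second equation. At $\sigma=\pm1$, any root satisfies $k(x)k(x^{-1})=\pm\psi(x)$. Setting $x=\sigma$ shows that the sign is $+$. ∎

**Proposition 5.** Let $(P_i,E_i)$ be a system of type $(\beta,g)$, where $\alpha=\theta\beta$ with $\theta\in\mathcal O_2^\times$. Suppose that $\phi\in\mathcal O_2^\times$ and $k\in\mathcal O_1^\times$ satisfy the following conditions.

1. $\phi(x,y)=\phi(y,x)=\phi(x^{-1},y^{-1})$, $\ \phi(x,x)=\theta(x,x)$, and $\phi^2\pi_\beta=\pi_\alpha$.
2. $k(x)k(x^{-1})=\phi(x,x^{-1})/\phi(x,x)$.
3. $\kappa_\lambda(a)^2g_\lambda(a)=\gamma_\lambda(a)$ for $a\in I(\lambda)$, where
$$\kappa_\lambda(x)=k(x)\prod_j\frac{\phi(x,x_j^{-1})}{\phi(x,x_j)}$$
and $x_1,x_2,\dots$ are the labels of a path to $\lambda$.

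Let $\kappa_i$ be the diagonal operator with entries $\kappa_{\lambda^{i-1}}(\mathbf t_i)$. Then
$$P_i'=\phi(X_i,X_{i+1})P_i,\qquad U_i=\kappa_iE_i\kappa_i$$
form a system of Hecke type with the same order.

*Proof.* The factors belonging to inverse labels cancel. So $\kappa_\lambda$ is independent of the chosen path, and the new operators are local.

Axioms (S1) and (S2) are immediate. In (S4), both sides are multiplied by the product of $\phi$ over the three pairs of labels.

For (S3), consider an adjacent block. Conditions 1 and 2 give
$$\kappa_\lambda(x)\kappa_\lambda(x^{-1})=\frac{\phi(x,x^{-1})}{\phi(x,x)},\qquad \kappa_\nu(x)=\kappa_\lambda(x)\frac{\phi(x,c^{-1})}{\phi(x,c)}.\tag{11}$$
Hence $\kappa_\lambda(c)\kappa_\nu(c^{-1})=1$, that is, $\kappa_1\kappa_2=1$ on the path $o$. This is the only path on which both $E_1$ and $E_2$ are supported. So for $\{i,j\}=\{1,2\}$ we have $U_jU_i=\kappa_jE_jE_i\kappa_i$, and $U_iU_jU_i=U_i$.

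Let $v$ span the image of $E_1$, and put $w=E_2v$. Then $P_2v=P_1w$, and this vector is supported on type III. The corresponding new vectors are $\kappa_1v$ and $U_2\kappa_1v=\kappa_2w$.

In $P_2'\kappa_1v$, the coefficient of $(a,c,a^{-1})$ is multiplied by $\phi(c,a^{-1})\kappa_\lambda(a)$. In $P_1'\kappa_2w$, it is multiplied by $\phi(a,c)\kappa_\nu(a)$. These factors agree by (11). This proves the second identity of (S3), and transposition gives the third.

It remains to compare the orders. Let $G_i$ and $T_i$ be the old and new crossings. By (3),
$$T_i=\phi(X_i,X_{i+1})\,G_i+f_1(X_i,X_{i+1})-f_2\star E_i.\tag{12}$$
Here $f_1=\beta\cdot(\theta-\phi)$ and, with $a=\mathbf s_i$, $b=\mathbf t_i$ and $\lambda=\lambda^{i-1}$,
$$f_2=\beta(a,b^{-1})\big[\theta(a,b^{-1})\kappa_\lambda(a)\kappa_\lambda(b)-\phi(a,a^{-1})\big].$$
We regard $\kappa_\lambda$ as a regular function of the first $i-1$ labels as well.

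The function $(y-x)\beta(x,y)$ is regular. The factor $\theta-\phi$ vanishes at $y=x$. By (11), the bracket in $f_2$ vanishes identically at $b=a^{-1}$. So $f_1$ and $f_2$ are regular.

By Lemma 4(a), both orders contain $\kappa_i^{\pm1}$ and $\phi(X_i,X_{i+1})^{\pm1}$. So both contain $E_i$ and $U_i$. By (12), both contain $G_i$ and $T_i$. ∎

## 5. Proofs of Theorems A and B

**Lemma 6.** Let $G_i,E_i$ be $i$-local operators that satisfy the relations of $\mathrm{BMW}_n(q,\varrho)$ and $X_{i+1}=G_iX_iG_i$. Suppose that $E_i$ vanishes on non-returning blocks, and has rank one with nonzero diagonal entries $g_\lambda(a)$ on returning blocks.

Then the $G_i$ are the crossings of a system $(P_i,E_i)$ of type $(\alpha,g)$. Moreover, $g_\lambda$ is the unique solution of
$$\sum_{b\in I(\lambda)}\frac{g_\lambda(b)}{ab-1}=\frac1{\epsilon\varrho}+\frac1{a^2-1}\qquad(a\in I(\lambda)).\tag{13}$$

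*Proof.* Let $P_i$ be the off-diagonal part of $G_i$ on non-returning blocks, and zero on returning blocks. The relations give
$$X_{i+1}G_i-G_iX_i=\epsilon X_{i+1}(1-E_i).\tag{14}$$
Taking matrix entries gives (3).

On non-returning blocks $G_i^2=\epsilon G_i+1$, which gives (S1). Axiom (S2) holds by hypothesis. The label-reversing coefficient of the braid relation gives (S4).

For $|i-j|=1$, the BMW relations imply the standard identities
$$E_iE_jE_i=E_i,\qquad G_jE_i=G_i^{-1}E_jE_i,\qquad E_iG_j=E_iE_jG_i^{-1}.$$
The type III rows of the second identity say that $P_jE_i=P_iE_jE_i$. The type III columns of the third say that $E_iP_j=E_iE_jP_i$. This is (S3).

Substituting (3) into $G_iE_i=\varrho^{-1}E_i$ gives (13). The solution is unique because the Cauchy matrix $(1/(ab-1))$ is invertible. ∎

### Proof of Theorem A

Let $q_0,z_0\in\mathbb F$ be the given parameters. Put
$$q=q_0(1+\hbar),\qquad r=z_0q_0^{-1}(1+\hbar)^{2n+1}.$$
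Then (1) holds. We use the following standard facts [MW, W2, LR, RS1].

* The algebra $A=\mathrm{BMW}_n(q,r)$ is free over $R$ of rank $(2n-1)!!$.
* We have $A\otimes K=\bigoplus\operatorname{End}(W_\lambda)$, with $G_i$ and $E_i$ acting $i$-locally.
* The Jucys–Murphy elements $X_1=r$, $X_{i+1}=G_iX_iG_i$ act by the labels.
* The $E_i$ are as in Lemma 6.

By Lemma 6 and (5), $A$ is the order of a system of type $(\alpha,\gamma/h_0)$.

The hypothesis on $z_0$ implies $-q_0^{\pm1}\notin\Sigma$, so $h_0\in\mathcal O_1^\times$. Also $h_0(x)h_0(x^{-1})=1$ and $h_0(\pm1)=1$. Lemma 4(b) gives $k$ with $k^2=h_0$ and $k(x)k(x^{-1})=1$.

Apply Proposition 5 with $\theta=\phi=1$, and then Corollary 3. We obtain $B_n(q,z)\cong A$ over $R$, compatibly with the towers and the labels. Reduction modulo $\hbar$ proves the theorem. ∎

Explicitly, with $a=\mathbf s_i$ and $b=\mathbf t_i$, the isomorphism is
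$$e\mapsto\frac{qr+1}{r+q}\,E_1,\qquad T_i\mapsto G_i+\epsilon\,\frac{k(a)k(b)-1}{ab-1}\star E_i .$$

### Proof of Theorem B

Keep $q\in\mathbb C$ constant and fix a logarithm of it. Put $\rho=(N+\hbar-1)/2$ and $r=q^{2\rho}$, so that $z=q^{N+\hbar}$. Then (1) holds.

Each label has the form $q^{2a}$, with $a=\pm(\rho+j)$. Since $q$ is not a root of unity, the map $a\mapsto q^{2a}$ is injective on $\frac{N-1}2+\mathbb Z$. It is also locally invertible. We may therefore use $a$ as the coordinate for labels and regular functions throughout this proof. Inversion becomes $a\mapsto-a$.

Let $A=D_n(N+\hbar)$ over $R$, with its usual generators $s_i,E_i$. By [W1, Na], $A\otimes K=\bigoplus\operatorname{End}(W_\lambda)$, and the generators act locally. The elements
$$x_1=\rho,\qquad x_{i+1}=s_ix_is_i+s_i-E_i$$
act by the additive labels. The operator $E_i$ vanishes on non-returning blocks. On returning blocks it has rank one, with diagonal entries
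$$g_\lambda(a)=(2a+1)\prod_{b\in I(\lambda)\setminus\{a\}}\frac{a+b}{a-b}$$
(see [Na, §3]).

The proof of Lemma 6 applies, with $s_i^2=1$ as the quadratic relation and $x_{i+1}s_i-s_ix_i=1-E_i$ in place of (14). It shows that the $s_i$ are the crossings of a system of type $(\beta,g)$, where $\beta(a,b)=1/(b-a)$. By the argument of Lemma 4(a), $X_i^{\pm1}=q^{\pm2x_i}$ lies in $R[x_i]$. So the order of this system is $A$.

Put $[d]=(q^d-q^{-d})/\epsilon$ and $\tau(d)=[d]/d$. The function $\tau$ is entire and even, it is nonzero at every integer, and $\tau(1)=1$. With $d=b-a$, we have
$$\alpha=\frac{q^d}{[d]},\qquad \theta=\frac{q^d}{\tau(d)},\qquad \frac{\pi_\alpha}{\pi_\beta}=\frac{\tau(d+1)\tau(d-1)}{\tau(d)^2}.$$
Near the integers, choose an even square root $\varphi(d)$ of the last function, with $\varphi(0)=1/\tau(0)$. Then $\phi(a,b)=\varphi(b-a)$ satisfies condition 1 of Proposition 5.

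Next, apply (2) to $f(b)=\tau(a+b)/\tau(a-b)$. This gives
$$\frac{\gamma_\lambda(a)}{g_\lambda(a)}=q^{2a}\,\frac{\tau(2a+1)\tau(0)}{\tau(2a)}\prod_{b\in I(\lambda)}\frac{\tau(a+b)}{\tau(a-b)}=h(a)\prod_j\frac{\varphi(a+\rho+j)^2}{\varphi(a-\rho-j)^2},$$
where $j$ runs over the contents of $\lambda$ and
$$h(a)=q^{2a}\,\frac{\tau(2a+1)\,\tau(0)\,\tau(a+\rho)}{\tau(2a)\,\tau(a-\rho)}.$$
At the points of $\Sigma$, all arguments of $\tau$ reduce to integers. So $h$ is a regular unit. It satisfies $h(a)h(-a)=(\varphi(2a)/\varphi(0))^2$. The only possible fixed point of inversion is $a=0$, and there $h(0)=1$.

Lemma 4(b), with $\psi(a)=\varphi(2a)/\varphi(0)$, now gives a function $k$ satisfying conditions 2 and 3. Proposition 5 and Corollary 3 yield
$$B_n(q,q^{N+\hbar})\cong D_n(N+\hbar)$$
over $R$. Set $\hbar=0$. ∎

## 6. Proof of Theorem C

### 6.1 The action

Replace $p^{1/2}$ by $p^{1/2}(1+\hbar)$, and deform $q$ accordingly. Put $r=p^{2m}$ in case (O) and $r=p^{2m+1}$ in case (S). Then $p-p^{-1}=\epsilon$, and $z=qr$ reduces to the given parameter up to sign. Since $m>4n$, condition (1) holds with $4n$ in place of $n$. We use paths of length up to $4n$.

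Let $V$ and $M$ now be the vector representation and the Weyl module of highest weight $\varpi$, over $R$. Both are self-dual, because $p^{1/2}+p^{-1/2}$ is a unit and $M$ is trivial or minuscule. We use the following standard facts.

* Direct summands of $M\otimes V^{\otimes j}$ are tilting. Homomorphism spaces between them are free over $R$ and commute with base change. See [An1], and [Lu, Ch. 27], [RH], [An2] for roots of unity of arbitrary order.
* The braidings $G_i$ of adjacent copies of $V$, and the maps $E_i=\cup_i\cap_i$ given by the self-duality of $V$, are defined over $R$. They satisfy the BMW relations with $\varrho=p^{2m}$ [LR, RSo].
* Let $X_i$ be $p^{2m}$ times the double braiding of the $i$th copy of $V$ with everything to its left. Then $X_{i+1}=G_iX_iG_i$. Over $K$, on a step from highest weight $\nu$ to highest weight $\xi$, the operator $X_i$ acts by $p^{(\xi,\xi+2\boldsymbol\rho)-(\nu,\nu+2\boldsymbol\rho)}$, where $\boldsymbol\rho=(m-\frac12,\dots,\frac12)$ [LR].
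* In the path basis over $K$, the operators $G_i$ and $E_i$ are $i$-local. The operator $E_i$ vanishes on non-returning blocks. On returning blocks it has rank one, and its diagonal entries are nonzero ratios of quantum dimensions [LR].

Over $K$, and for $|\lambda|<4n$, the module $\Delta(\hat\lambda)\otimes V$ is the sum of the $\Delta(\hat\mu)$ with $\mu=\lambda\pm\square$. In case (S) there is one further summand $\Delta(\hat\lambda)$, which we call an *idle step*. The eigenvalue formula gives the labels of §2 on ordinary steps, and the label $1$ on idle steps.

Recall that, modulo $\hbar$, $-1$ is not an odd power of $q$.

**Case (O).** Put $M_j=V^{\otimes j}$. Lemma 6 and (5) give a system of type $(\alpha,\gamma/h)$ with $h=h_0$. The set $\Sigma$ consists of reductions of even powers of $q$, so $h$ is a regular unit.

**Case (S).** Now $\Sigma$ consists of reductions of elements of $-q^{2\mathbb Z+1}$, so $1\notin\Sigma$. The projection $\chi$ onto the paths without idle steps is therefore a polynomial over $R$ in the $X_i$. Put $M_j=\chi(M\otimes V^{\otimes j})$.

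We claim that the compressions of $G_i$ and $E_i$ by $\chi$ give a system. Consider the blocks that contain a path without idle steps.

* Non-returning blocks and distant blocks are unchanged.
* A returning block gains the one path $(1,1)$. By (14), the diagonal entry of $E_i$ at this path is $1$.
* An adjacent block gains the paths of types I, II and III with $a=1$. Types I and II still meet only in $o$, so $E_iE_j=E_i\chi E_j$ on this block for $|i-j|=1$.

The $P_i$ commute with $\chi$. Hence the identities in the proof of Lemma 6 survive compression, which proves the claim.

The left side of (13) gains the term $1/(a-1)$ from the path $(1,1)$. Since $\varrho=-z$, identity (6) shows that the system has type $(\alpha,\gamma/h)$ with $h(x)=-x$. This function satisfies $h(x)h(x^{-1})=1$ and $h(-1)=1$.

In both cases, Lemma 4(b) gives $k$ with $k^2=h$ and $k(x)k(x^{-1})=1$. Propositions 5 (with $\phi=1$) and 2 then give operators $T_i,U_i$ and a homomorphism
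$$B_j(q,z)\longrightarrow\operatorname{End}_{\mathbf U}(M_j)$$
over $R$. Call its image $A_j$. The target is free of rank $(2j-1)!!$. We must show that $A_n=\operatorname{End}_{\mathbf U}(M_n)$.

### 6.2 Cups and caps

In case (S), extend $k$ by zero near $1$. Define
$$u_i=k(X_i)\cup_i:M_j\to M_{j+2},\qquad u_i^*=\cap_i\,k(X_i):M_{j+2}\to M_j .$$
Then $U_i=u_iu_i^*$. We have $X_iX_{i+1}\cup_i=\cup_i$ and $\cap_iX_iX_{i+1}=\cap_i$. Together with $k(x)k(x^{-1})=1$ near $\Sigma$, the zigzag identities for $\cup$ and $\cap$ therefore give
$$u_i^*u_{i+1}=1=u_{i+1}^*u_i.\tag{15}$$

Over $K$, the map $u_i^*$ is surjective and $u_i$ is injective, by (S2). Cancelling $u_i^*$ in (7) and (8) gives
$$T_1u_1=qu_1,\qquad T_iT_j^{-1}u_i=u_j\quad(|i-j|=1).\tag{16}$$
Naturality of the braiding and formula (12) give
$$u_1T_i=T_{i+2}u_1,\qquad u_1U_i=U_{i+2}u_1,\qquad u_1u_i=u_{i+2}u_1.\tag{17}$$
The identities obtained by reversing all products and replacing $u$ by $u^*$ hold for the same reasons.

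Restricting $f\otimes1_V$ defines a functor $M_j\mapsto M_{j+1}$. By (15), the rightmost cups and caps make this functor self-adjoint. So we have *bending* isomorphisms
$$\operatorname{Hom}(M_a,M_{b+1})\cong\operatorname{Hom}(M_{a+1},M_b).$$
They commute with composition by morphisms on the strands that are not bent.

### 6.3 Surjectivity

We use Wenzl's module of perfect matchings [W, Lemma 1.2, Proposition 1.4, Lemma 1.5]. Let $Y$ be the quotient of $H_{2n}$ by the left ideal generated by all $T_{2j-1}-q$ and $(T_{2j+1}-T_{2j-1})T_{2j}$.

The module $Y$ has a basis $y_d$ indexed by the perfect matchings $d$ of $\{1,\dots,2n\}$. The class of $1$ is $y_{d_0}$, where $d_0=\{12\}\{34\}\cdots$. Let $l(d)$ be the number of crossings of $d$ plus twice the number of nestings. Then
$$T_iy_d=\begin{cases}qy_d&\text{if }s_id=d,\\ y_{s_id}&\text{if }l(s_id)=l(d)+1,\\ y_{s_id}+\epsilon y_d&\text{if }l(s_id)=l(d)-1.\end{cases}$$
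In particular, $y_{s_id}=T_i^{\pm1}y_d$ whenever $s_id\ne d$.

Let $Y'$ be the span of the $y_d$ for which $d$ has a pair inside $\{1,\dots,n\}$. It is an $H_n$-submodule, and $Y/Y'$ is free of rank $n!$. Bars denote reduction modulo $\hbar$.

**Lemma 7.** No nonzero $H_{2n}$-submodule of $\overline Y$ is contained in $\overline{Y'}$.

*Proof.* Among the matchings that occur in elements of a nonzero submodule, choose $d$ with $l(d)$ maximal. Regard $d$ as an involution.

If $d(i)<d(i+1)$ for some $i$, then $l(s_id)=l(d)+1$. Applying $T_i$ then produces an element in which $s_id$ occurs, contradicting maximality. So $d$ is decreasing, that is, $d(i)=2n+1-i$. This matching has no pair inside $\{1,\dots,n\}$. ∎

**Lemma 8.** The assignment $y_{d_0}\mapsto u_1^n$ defines an isomorphism of $H_{2n}$-modules $\Psi:Y\to\operatorname{Hom}(M_0,M_{2n})$. Moreover, for $n\ge2$,
$$\operatorname{End}(M_n)=H_n+H_n\,u_1\operatorname{Hom}(M_n,M_{n-2}).\tag{18}$$

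*Proof.* By (16) and (17), $T_1$ and $T_3$ both act by $q$ on $u_1u_1=u_3u_1$, and
$$T_1T_2^{-1}u_1u_1=u_2u_1=T_3T_2^{-1}u_1u_1.$$
So $(T_3-T_1)T_2u_1u_1=0$. Shifting these relations by (17) shows that $\Psi$ is well defined.

Let $\Psi^\flat:Y\to\operatorname{End}(M_n)$ be $\Psi$ followed by bending the last $n$ strands. It is $H_n$-linear. By (16) and (17), the nested cups $u_n\cdots u_2u_1$ equal $\Psi(y)$ for some $y\in Y$. By (15), $\Psi^\flat(y)=1$.

A matching with a pair inside $\{1,\dots,n\}$ can be moved, by permuting $1,\dots,n$, to one containing $\{1,2\}$. That matching can be moved to $d_0$ by permuting $3,\dots,2n$. Using (17), we obtain
$$\Psi^\flat(Y')\subset H_n\,u_1\operatorname{Hom}(M_n,M_{n-2}).\tag{19}$$
(For $n=1$ we have $Y'=0$.)

Let $\Omega$ be the weight space of $M\otimes V^{\otimes n}$ of weight $\varpi+(1^n,0^{m-n})$. Its basis consists of the highest vector of $M$ tensored with the $n!$ orderings of the first $n$ weight vectors of $V$.

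The coordinate sum of this weight is maximal. So only paths that add a box at every step contribute to $\Omega$. Hence $\Omega\subset M_n$, and $T_i=G_i$ on $\Omega$. By the usual formula for the braiding on distinct positive weight vectors, $\Omega$ is the regular representation of $H_n$.

This weight does not occur in $M_{n-2}$. By (19), $\Psi^\flat$ therefore induces a map
$$\overline Y/\overline{Y'}\longrightarrow\operatorname{End}_{\mathbb C}(\overline\Omega).$$
Its source has dimension $n!$. The elements of $H_ny$ already give an image of dimension $n!$. So this map is injective, and Nakayama's lemma gives $Y=H_ny+Y'$.

It follows that the kernel of $\overline\Psi$ lies in $\overline{Y'}$. By Lemma 7, it is zero. The source and target of $\Psi$ are both free of rank $(2n-1)!!$, so $\Psi$ is an isomorphism. Now (18) follows from $Y=H_ny+Y'$ and (19). ∎

We prove $A_n=\operatorname{End}(M_n)$ by induction on $n$. For $n=0,1$, both sides are $R$.

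Let $n\ge2$. Apply Lemma 8 for $n-1$, with all arrows reversed. It shows that $\operatorname{Hom}(M_{2n-2},M_0)$ has a basis indexed by the matchings of $2n-2$ points. Every such matching has a pair among the first $n$ points. The argument for (19), followed by bending the last $n-2$ strands, gives
$$\operatorname{Hom}(M_n,M_{n-2})=\operatorname{End}(M_{n-2})\,u_1^*H_n.$$
By (18) and induction,
$$\operatorname{End}(M_n)=H_n+H_n\,u_1A_{n-2}u_1^*\,H_n.$$
By (17) and $u_1u_1^*=U_1$, the right side lies in $A_n$.

Corollary 3 now gives $B_n(q,z)\cong\operatorname{End}_{\mathbf U}(M_n)$ over $R$. Reduction modulo $\hbar$ gives the isomorphism in Theorem C.

### 6.4 Decomposition numbers

The simple modules of $\operatorname{End}(\overline M_n)$ correspond to the indecomposable summands $\mathsf T(\nu)$ of $\overline M_n$. Let $L$ correspond to $\mathsf T(\nu)$. Lift a projection onto $\mathsf T(\nu)$ to an idempotent $f\in\operatorname{End}(M_n)$.

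By Corollary 3, the generic cell module with label $\lambda$ is $W_\lambda=\operatorname{Hom}(\Delta(\hat\lambda)_K,M_n\otimes K)$. Since $fM_n$ has the same character as $\mathsf T(\nu)$,
$$[C(\lambda):L]=\dim_KfW_\lambda=\big(\mathsf T(\nu):\Delta(\hat\lambda)\big).\tag{20}$$

It remains to list the weights $\nu$ that occur.

Suppose first that $eL=0$. Then $L$ is a simple $H_n$-module, and every simple $H_n$-module arises in this way. It occurs in some Specht module $C(\lambda)$ with $|\lambda|=n$. By (20), $\nu$ has maximal coordinate sum, and it is the largest $\hat\lambda$ with $|\lambda|=n$ and $[C(\lambda):L]\ne0$.

By [DJ], the dominance-maximal row labels in the columns of the decomposition matrix of $H_n$ are exactly the $\ell$-regular partitions. The same holds after transposing all row labels, by the sign automorphism. So these $\nu$ are exactly the weights $\mu+\varpi$ with $\mu$ an $\ell$-regular partition of $n$.

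Suppose next that $eL\ne0$. Since $e=r^{-1}u_1u_1^*$ and $\operatorname{End}\mathsf T(\nu)$ is local, the identity of $\mathsf T(\nu)$ factors through $\overline M_{n-2}$. So $\mathsf T(\nu)$ is a summand of $\overline M_{n-2}$.

Conversely, $\overline M_{n-2}$ is a summand of $\overline M_n$ for $n\ge3$, by (15). For $n=2$ the same holds if $\delta\ne0$, because $u_1^*u_1=r\delta$. If $n=2$ and $\delta=0$, then $e$ is central and nilpotent, so it kills every simple module.

Induction on $n$ gives the stated index set, and (20) is the stated formula. ∎
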